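\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Lt}{\mathbb L^2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sL}{\mathscr L}
\newcommand{\wH}{\widehat H}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
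\newcommand{\la}{\lambda}

\begin{document}

\title{\bf Mean Field Games of Controls: Necessary and Sufficient Conditions for the Propagation of Monotonicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mou and Zhang gave sufficient conditions under which the master equation of a mean field game of controls propagates the Lasry-Lions monotonicity, the displacement semi-monotonicity, or the anti-monotonicity. We determine exactly which Hamiltonians propagate each of them. The answer is a single tangency condition. It does not involve the noise intensities, and it applies to a general class of quadratic monotonicity conditions containing these three. In particular, a standard mean field game propagates the Lasry-Lions monotonicity only if its Hamiltonian is separable. We then deduce global wellposedness of the master equation, with general drift and common noise, from the tangency condition. In the anti-monotone case no further hypothesis is needed. In the displacement case we show that a solution may stay monotone and still blow up, but not if the terminal cost is strictly monotone.
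\end{abstract}

\noindent{\bf Keywords.} Mean field game of controls, master equation, Lasry-Lions monotonicity, displacement semi-monotonicity, anti-monotonicity, invariant sets

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 35R15, 49N80, 60H30, 91A16, 93E20

\section{Introduction}

Mean field games (MFGs), due to Lasry-Lions \cite{LL} and Huang-Malham\'e-Caines \cite{HMC}, describe Nash equilibria in large symmetric populations. In a mean field game of controls (MFGC) the agents interact through the joint law $\nu_t$ of their states and actions, see \cite{GV,CL,CD}. A representative agent faces the problem
\[
\inf_\alpha\E\Big[G(X_T,\mu_T)+\int_0^Tf(X_t,\alpha_t,\nu_t)dt\Big],\qquad dX_t=b(X_t,\alpha_t,\nu_t)dt+\sigma dB_t+\beta dB^0_t .
\]
Here $\mu_t$ is the first marginal of $\nu_t$, $B$ is the idiosyncratic noise, $B^0$ is the common noise, and $\sigma,\beta\ge0$. Let $H(x,p,\nu):=\inf_a[p\cdot b(x,a,\nu)+f(x,a,\nu)]$, with minimizer $a^*(x,p,\nu)$. Suppose that for each $\rho=\cL_{(\xi,Y)}\in\cP_2(\R^{2d})$ the equation $\nu=\cL_{(\xi,a^*(\xi,Y,\nu))}$ has a unique solution $\Phi(\rho)$, and set $\wH(x,p,\rho):=H(x,p,\Phi(\rho))$. As derived in Mou-Zhang \cite{MZ}, the value of the game is governed by the master equation
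\begin{equation}\label{master}
\begin{gathered}
\pa_tV+\sA V+\wH(x,\pa_xV,\rho)+\int\pa_\mu V(t,x,\mu,y)\cdot\pa_p\wH\big(y,\pa_xV(t,y,\mu),\rho\big)\mu(dy)=0,\\
V(T,\cdot,\cdot)=G,\qquad\text{where}\quad\rho:=(id,\pa_xV(t,\cdot,\mu))_\#\mu,\\
\sA V:={\rm tr}\Big[\tfrac{\sigma^2+\beta^2}2\Big(\pa_{xx}V+\int\pa_{y\mu}Vd\mu\Big)+\beta^2\int\pa_{x\mu}Vd\mu+\tfrac{\beta^2}2\iint\pa_{\mu\mu}Vd\mu\,d\mu\Big].
\end{gathered}
\end{equation}

Global solutions are usually obtained from a monotonicity condition. For square integrable $\xi,\eta$, with an independent copy $(\tilde\xi,\tilde\eta)$, put $\gamma:=\pa_{xx}G(\xi,\cL_\xi)\eta$ and $\zeta:=\tilde\E[\pa_{x\mu}G(\xi,\cL_\xi,\tilde\xi)\tilde\eta]$, where $\tilde\E$ integrates the copy only. The Lasry-Lions monotonicity \cite{LL,CDLL,CCD}, the displacement $\la$-monotonicity \cite{Ahuja,GMMZ} and the anti-monotonicity \cite{MZa} all read $\E[q(\eta,\gamma,\zeta)]\ge0$, with $q$ equal to
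\begin{equation}\label{three}
\begin{gathered}
q^{LL}:=\eta\cdot\zeta,\qquad q^{disp}:=\eta\cdot(\gamma+\zeta)+\la|\eta|^2,\\
q^{anti}:=\la_3|\eta|^2-\la_0\,\eta\cdot\gamma-\la_1\,\eta\cdot\zeta-|\gamma|^2-\la_2|\zeta|^2,
\end{gathered}
\end{equation}
respectively. Here $\la,\la_3\ge0$, $\la_0,\la_2>0$ and $\la_1\in\R$. The strategy of \cite{GMMZ,MZa} is to propagate the monotonicity from $G$ to $V(t,\cdot,\cdot)$, to deduce a Lipschitz estimate in $\mu$, and then to continue a local solution. The main results of \cite{MZ}, namely Theorems 4.2, 5.2 and 6.2 there, give sufficient conditions on $\wH$ for the first step, assuming that a smooth solution exists.

The remaining steps have since been carried out for the first two monotonicities, with $\sigma>0$. Liu-Liu-Mou-Sun \cite{LLMS} use integral versions of the conditions of \cite{MZ}, together with
\begin{equation}\label{small}
\pa_{pp}\wH\le-c_0I,\qquad|\pa_{p\rho_2}\wH|\le c_1<c_0,
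\end{equation}
where $\pa_\rho=(\pa_{\rho_1},\pa_{\rho_2})$. Jackson-M\'esz\'aros \cite{JM} treat $b=a$ with a uniformly convex and monotone $f$, and assume nothing about $\Phi$; see also \cite{LLLM}. For standard MFGs, Bansil-M\'esz\'aros-Mou \cite{BMM} remove the idiosyncratic noise in the displacement case, and Bansil-M\'esz\'aros \cite{BM} obtain wellposedness in the regime of \cite{MZa} by transforming it into a displacement monotone one. Other sufficient conditions appear in \cite{GM,BWYY}. A unified treatment of monotonicity conditions is announced in \cite{MZZ}; we have not seen it. We know of no necessary and sufficient condition for propagation in the literature, and of no global result for MFGCs under anti-monotonicity.

Our main result, Theorem \ref{thm-main}, is such a condition. It covers $q^{LL}$, and every quadratic form $q$ on $\R^{3d}$ which is concave in $(\gamma,\zeta)$, depends on $\zeta$, and admits a strictly monotone function. Each of these monotonicities, when it is propagated, gives global wellposedness for strictly monotone $G$, if $\sigma>0$ and a standard growth condition holds (Theorem \ref{thm-global}). For the three forms in \eqref{three} we obtain more.

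For the Lasry-Lions monotonicity, the sufficient condition of \cite{MZ} turns out to be necessary. For standard MFGs it forces $H=H_0(x,p)+F(x,\mu)$. Thus the problem, raised in \cite[Section 3]{MZa}, of finding non-separable Hamiltonians that propagate this monotonicity has no solution in our regularity class. When $b=a$, the classical monotonicity of $f$ is necessary too. Moreover, global wellposedness holds without \eqref{small} and without any strictness.

For the displacement monotonicity, the condition of \cite{MZ} is not necessary: the exact condition contains a free scalar multiplier. It gives global wellposedness for all strictly monotone $G$, and for all monotone $G$ under a condition much weaker than \eqref{small}. Some restriction is unavoidable. In Example \ref{eg-blowup} the condition of \cite{MZ} holds and $\pa_{pp}\wH=-I$, yet the solution blows up. So for MFGCs the second step of the above strategy can fail.

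For the anti-monotonicity, our criterion does not involve the bound on the unknown $\pa_{xx}V$ assumed in \cite[Theorem 6.2]{MZ}, and by itself it gives global wellposedness for all $\sigma,\beta\ge0$. This covers games which propagate neither of the other two monotonicities (Example \ref{eg-anti}).

The criterion is a tangency condition in the tradition of Nagumo \cite{Nagumo}, Weinberger \cite{Weinberger} and Hamilton \cite{Hamilton}. Its sufficiency comes from the linearized system of \cite{GMMZ,MZa,MZ} and Finsler's lemma \cite{Finsler}. The main difficulty is the necessity, because the noise pushes the solution into the monotone class and could hide a violation of the criterion. We therefore extend boundary data given at a finitely supported measure to a function which is monotone on all of $\R^d\times\cP_2(\R^d)$, and is so flat at that measure that the noise has no first order effect (Lemma \ref{lem-extension}). As in \cite{MZ,LLMS}, the hypotheses are placed on $\wH$. We require more derivatives of $\wH$ than \cite{MZ}, but we construct the solution instead of assuming it. Superquadratic growth in $p$, which \cite{LLMS} allows, is not considered.

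Section \ref{sect-setting} contains the setting, and Section \ref{sect-main} the general results. Sections \ref{sect-LL}, \ref{sect-disp} and \ref{sect-anti} treat the three monotonicities in turn. The local theory is proved in the Appendix.

\section{The master equation and the monotonicities}\label{sect-setting}

We work on a product space $\Omega_0\times\Omega_1$ with filtration $\{\mathcal F_s\}$. The first factor carries $B^0$. The second carries $B$ and an atomless $\sigma$-algebra $\mathcal F_0$ independent of $B$. We write $W:=\sigma B+\beta B^0$, $\E_s:=\E[\,\cdot\,|\mathcal F_s]$, and $\E^0$ for the integral over $\Omega_1$. A tilde denotes a conditionally independent copy given $B^0$, and $\tilde\E$ integrates this copy only. We put $\Lt:=L^2(\mathcal F_0;\R^d)$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Local wellposedness}

Let $F$ depend on Euclidean variables $z$ and on a measure $\mu\in\cP_2$. Derivatives may be taken in $z$ or, in the sense of Lions, in $\mu$; the variable created by $\pa_\mu$ is appended to $z$. Suppose $F$ has continuous derivatives up to order two. For $j=1,2$, let $[F]_j$ be the largest supremum norm of a component of a derivative of order $j$. Let $[F]_3$ be the largest Lipschitz constant of a component of a second derivative, for the distance $|z-z'|+W_2(\mu,\mu')$. Put
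\[
w(z,\mu):=\Big(1+|z|^2+\int|y|^2\mu(dy)\Big)^{1/2}.
\]
We define $[F]^*_j$ in the same way, after dividing the derivatives by $w(z,\mu)$ and the difference quotients by $w(z,\mu)+w(z',\mu')$. We write $F\in\cC_b$ if the three $[F]_j$ are finite, and $F\in\cC_*$ if the three $[F]_j^*$ are finite. The following is in force throughout. No concavity in $p$ is assumed.

\begin{assum}\label{assum-H}
$\wH\in\cC_*$ and $\pa_x\wH,\pa_p\wH\in\cC_b$.
\end{assum}

Terminal costs are taken in $\cG:=\{G\in\cC_*:\pa_xG\in\cC_b\}$, which allows quadratic growth. A {\it solution} on $[t_0,T]$ is a classical solution of \eqref{master} with $V(t)\in\cG$ and with $[V(t)]_j^*$, $[\pa_xV(t)]_j$, $j=1,2,3$, bounded in $t$.

\begin{prop}\label{prop-local}
Let $G\in\cG$. On any interval $[t_0,T]$ there is at most one solution. There is one if $T-t_0\le\delta$, where $\delta>0$ depends only on $\wH$ and an upper bound for $[\pa_xG]_1$. If $G_n\to G$ pointwise, with $[G_n]^*_j$ and $[\pa_xG_n]_j$ bounded, then on such a common interval the solutions converge pointwise, with their derivatives in $(x,\mu)$ up to order two.
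\end{prop}

Results of this type are known, see \cite{CD,CCP,MZZ}; the Appendix gives a proof in our setting. Hence each $G\in\cG$ has a {\it maximal solution}. It is defined either on $[0,T]$, in which case we call it {\it global}, or on an interval $(T_*,T]$ on which $[\pa_xV(t)]_1$ is unbounded.

\subsection{The monotonicities}

A {\it configuration} is a tuple $S=(\xi,Y,A,\eta,\zeta)$, where $\xi,Y,\eta,\zeta$ are square integrable and $\R^d$-valued and $A$ is a bounded symmetric random matrix. Only its law will matter. We always write
\[
\gamma:=A\eta,\qquad\pi:=\gamma+\zeta,\qquad\Theta:=(\eta,\gamma,\zeta).
\]
The configuration {\it generated} by $G\in\cG$ at $(\xi,\eta)$ is
\[
S^G(\xi,\eta):=\Big(\xi,\ \pa_xG(\xi,\cL_\xi),\ \pa_{xx}G(\xi,\cL_\xi),\ \eta,\ \tilde\E[\pa_{x\mu}G(\xi,\cL_\xi,\tilde\xi)\tilde\eta]\Big).
\]
For a quadratic form $q$ on $\R^{3d}$ we set $\cQ(S):=\E[q(\Theta)]$.

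\begin{defn}
A function $G\in\cG$ is {\it $q$-monotone} if $\cQ(S^G(\xi,\eta))\ge0$ for all $\xi,\eta\in\Lt$. It is {\it strictly $q$-monotone} if $\cQ(S^G(\xi,\eta))\ge\e\|\eta\|^2$ for some $\e>0$ and all $\xi,\eta$. We say that $\wH$ {\it propagates} the $q$-monotonicity if, for every $q$-monotone $G\in\cG$, the maximal solution is $q$-monotone at each time at which it is defined.
\end{defn}

For a symmetric matrix $A$ and $e,e'\in\R^d$, write
\begin{equation}\label{DKR}
q(e,Ae,e')=e\cdot D(A)e+e\cdot K(A)e'-e'\cdot Re',\qquad D(A),\,R\ \text{symmetric}.
\end{equation}

\begin{assum}\label{assum-q}
The form $q$ is concave in $(\gamma,\zeta)$ and is not independent of $\zeta$. Moreover, either $D(A_0)>0$ for some symmetric matrix $A_0$, or $q=q^{LL}$.
\end{assum}

The three forms in \eqref{three} qualify: take $A_0=I$ for $q^{disp}$ and $A_0=-\frac{\la_0}2I$ for $q^{anti}$. By concavity, $R\ge0$ and the sets $\{A:D(A)\ge\delta I\}$ are convex.

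\begin{lem}\label{lem-point}
For any quadratic form $q$, if $G$ is $q$-monotone then $D(\pa_{xx}G)\ge0$ everywhere.
\end{lem}
\begin{proof}
Take $\eta=\epsilon\,e\,{\bf 1}_O(\xi)$, where $O$ is open and $\epsilon$ is a symmetric random sign independent of $\xi$. Then $\zeta=0$, which gives the claim on the support of $\cL_\xi$. Measures with full support are dense.
\end{proof}

\subsection{The linearized system}

Given a configuration, the derivatives of $\wH$ are evaluated at $(\xi,Y,\cL_{(\xi,Y)})$, and at $(\tilde\xi,\tilde Y)$ in the additional variable. The matrix $\wH_{px}$ is the Jacobian of $\pa_p\wH$ in $x$, and $\wH_{xp}=\wH_{px}^\top$. Put
\[
N^x:=\tilde\E[\wH_{x\rho_1}\tilde\eta+\wH_{x\rho_2}\tilde\pi],\qquad N^p:=\tilde\E[\wH_{p\rho_1}\tilde\eta+\wH_{p\rho_2}\tilde\pi],\qquad v:=\wH_{pp}\zeta+N^p,
\]
and define $F(S)=(F^1,F^2,F^3)$ and $\cR(S)$ by
\begin{equation}\label{FR}
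\begin{gathered}
F^1:=\wH_{px}\eta+\wH_{pp}\gamma+v,\qquad F^2:=-\wH_{xx}\eta-\wH_{xp}\gamma+Av,\\
F^3:=-\wH_{xp}\zeta-N^x-Av,\qquad\cR(S):=\E\big[\nabla q(\Theta)\cdot F(S)\big].
\end{gathered}
\end{equation}
For fixed $(\xi,Y,A)$, both $\cQ$ and $\cR$ are bounded quadratic forms in $(\eta,\zeta)$. Both are continuous under $L^2$ convergence of configurations with uniformly bounded $A$.

Let $V$ be a solution on $[t,T]$ and $\xi,\eta\in\Lt$. With $\mu_s:=\cL_{X_s|B^0}$ and $Y_s:=\pa_xV(s,X_s,\mu_s)$, consider
\begin{equation}\label{flow}
dX_s=\pa_p\wH\big(X_s,Y_s,\cL_{(X_s,Y_s)|B^0}\big)ds+dW_s,\qquad d\eta_s=F^1(S_s)ds,\qquad(X_t,\eta_t)=(\xi,\eta).
\end{equation}
Here $S_s=(X_s,Y_s,A_s,\eta_s,\zeta_s):=S^{V(s)}(X_s,\eta_s)$ is formed on $\Omega_1$, for each fixed path of $B^0$. The first equation has Lipschitz coefficients, and the second is linear with bounded coefficients. Let $I(s):=\E[q(\Theta_s)]=\E[\cQ(S_s)]$.

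\begin{lem}\label{lem-flow}
There are square integrable martingales $M'$ and $M=(0,M^2,M^3)$ such that
\begin{align}
dA_s&=-\big[\wH_{xx}+\wH_{xp}A_s+A_s\wH_{px}+A_s\wH_{pp}A_s\big]ds+dM'_s,\label{dA}\\
d\Theta_s&=F(S_s)ds+dM_s.\label{dTheta}
\end{align}
If $q$ is concave in $(\gamma,\zeta)$, then
\begin{equation}\label{dI}
I(s')-I(s)\le\int_s^{s'}\E[\cR(S_r)]dr,\qquad t\le s\le s'\le T.
\end{equation}
Moreover, $\|\pi_t\|\le C\|\eta_T\|$, where $C$ depends only on $\wH$, $T$ and $[\pa_xG]_1$.
\end{lem}

\begin{prop}\label{prop-continue}
Let $V$ be a maximal solution. Suppose there is a constant $L$ such that $\|\pi\|\le L\|\eta\|$ for every configuration generated by any $V(t)$. Then $V$ is global.
\end{prop}

Both statements are proved in the Appendix. The system \eqref{dTheta} is the one used in \cite{MZa,MZ}. Proposition \ref{prop-continue} is a version of the passage from $W_2$- to $W_1$-Lipschitz estimates in \cite{GMMZ}.

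\section{Characterization of the propagation}\label{sect-main}

In this section Assumption \ref{assum-q} is in force. A configuration is {\it admissible} if $D(A)\ge0$ a.s.\ and $Y=\nabla g(\xi)$ for some $g\in C^2(\R^d)$ with bounded Hessian and $D(\nabla^2g)\ge0$ everywhere. We do not require $A=\nabla^2g(\xi)$. By Lemma \ref{lem-point}, the configurations generated by a $q$-monotone function are admissible.

\begin{assum}\label{assum-T}
$\cR(S)\le0$ for every admissible configuration $S$ with $\cQ(S)=0$.
\end{assum}

\begin{thm}\label{thm-main}
Let Assumptions \ref{assum-H} and \ref{assum-q} hold, and fix $T>0$ and $\sigma,\beta\ge0$. Then $\wH$ propagates the $q$-monotonicity if and only if Assumption \ref{assum-T} holds. If it fails, there is a $q$-monotone $G\in\cG$ such that $V(t)$ fails to be $q$-monotone for all $t<T$ close to $T$.
\end{thm}

In particular, propagation does not depend on $T$, $\sigma$ or $\beta$.

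\subsection{Sufficiency}

We first note that for every $L$ there are $e,e'\in\R^d$ with
\begin{equation}\label{negative}
q(e,Ae,e')\le-1\qquad\text{for all symmetric $A$ with }|A|\le L.
\end{equation}
Indeed, if $R\ne0$ we may take $e=0$. If $R=0$, concavity excludes products of $\gamma$ and $\zeta$ from $q$. Then $K$ is a constant nonzero matrix, and we take $e\cdot Ke'$ very negative.

The next lemma is a quantitative form of Finsler's lemma.

\begin{lem}\label{lem-Finsler}
Let Assumption \ref{assum-T} hold. Fix an admissible $(\xi,Y,A)$ with $|A|\le L$, and regard $\cQ,\cR$ as forms in $u=(\eta,\zeta)$.

(i) If $\cQ(u)\ge0$, then $\cR(u)\le C_L\cQ(u)$, where $C_L$ depends only on $L$, $q$, $\wH$.

(ii) If $\cQ$ takes a positive value, then $\cR\le c\,\cQ$ for some $c\in\R$.
\end{lem}
\begin{proof}
Let $\cQ(u)>0>\cQ(u')$. The polynomial $\theta\mapsto\cQ(u+\theta u')$ has roots $\theta_-<0<\theta_+$, with product $\cQ(u)/\cQ(u')$. The function $\cR(u+\theta u')-\cR(u')(\theta-\theta_-)(\theta-\theta_+)$ is affine in $\theta$. It is nonpositive at $\theta_\pm$, hence at $0$. Therefore
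\[
\cR(u)/\cQ(u)\le\cR(u')/\cQ(u').
\]
For (i), take the constant $u'=(e,e')$ from \eqref{negative}. For (ii), let $c$ be the infimum of the right side over $u'$. Vectors with $\cQ(u)=0$ are covered by Assumption \ref{assum-T}.
\end{proof}

For $q=q^{LL}$ we have $D\equiv0$, and \eqref{FR} gives
\begin{equation}\label{RLL}
\cR=\E\big[\zeta\cdot\wH_{pp}\zeta+(2\zeta-\pi)\cdot N^p-\eta\cdot N^x\big].
\end{equation}
This expression makes sense for arbitrary $\xi,Y,\eta,\pi,\zeta\in\Lt$, and is continuous in them.

\begin{lem}\label{lem-LL}
If Assumption \ref{assum-T} holds for $q^{LL}$, then \eqref{RLL} is nonpositive for all $\xi,Y,\eta,\pi,\zeta\in\Lt$.
\end{lem}
\begin{proof}
By density we may assume that the five variables are constant on the cells of a finite partition, that $\xi$ takes distinct values on distinct cells, and that $\eta$ never vanishes. Then $Y=\nabla g(\xi)$ for some $g\in C_c^\infty$, and $\pi-\zeta=A\eta$ for some bounded symmetric $A$. So we have an admissible configuration.

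Put $c:=\E[\eta\cdot\zeta]$. Let $e$ be a unit vector and $\epsilon$ an independent symmetric sign. Keep $(\xi,Y,A)$, and replace $(\eta,\zeta)$ by $(\eta+n\epsilon e,\ \zeta-n^{-1}c\,\epsilon e)$. The new configuration has $\cQ=0$ and the same $N^x,N^p$. Hence $\cR+n^{-2}c^2\,\E[e\cdot\wH_{pp}e]\le0$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}: sufficiency]
Let $V$ be a solution on $[t_0,T]$ with $q$-monotone $G$. If $q=q^{LL}$, then \eqref{dI} and Lemma \ref{lem-LL} give $I(t)\ge I(T)\ge0$. So assume $D(A_0)>0$. The constants $c,C>0$ below may depend on $V$, but not on $\xi,\eta$.

{\it Step 1.} Suppose $G$ is strictly $q$-monotone. Along \eqref{flow} we have $c\|\eta\|\le\|\eta_s\|\le C\|\eta\|$ and $\E[\cR(S_s)]\le C\|\eta\|^2$. Let $\mathcal T$ be the set of $t\in[t_0,T]$ such that $V(s)$ is strictly $q$-monotone for each $s\in[t,T]$. It contains $T$.

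If $t_1\in\mathcal T$ and $t<t_1$, then \eqref{dI} gives
\[
I(t)\ge I(t_1)-C(t_1-t)\|\eta\|^2\ge\big(c(t_1)-C(t_1-t)\big)\|\eta\|^2,\qquad c(t_1)>0.
\]
So $\mathcal T$ is open in $[t_0,T]$. If $(t,T]\subset\mathcal T$, then for $s>t$ the configuration $S_s$ is admissible and $\cQ(S_s)\ge0$. By Lemma \ref{lem-Finsler}(i) and \eqref{dI}, $e^{-Cs}I(s)$ is nonincreasing, so $I(t)\ge cI(T)\ge c\|\eta\|^2$. Thus $\mathcal T$ is also closed, and $\mathcal T=[t_0,T]$.

{\it Step 2.} In general, $G^\e:=(1-\e)G+\frac\e2x\cdot A_0x$ is strictly $q$-monotone for $0<\e<1$, by concavity. By Proposition \ref{prop-local}, the corresponding solutions exist and converge to $V$ on an interval whose length depends only on $\wH$, $A_0$ and $\sup_t[\pa_xV(t)]_1$. By Step 1 and dominated convergence, $V$ is $q$-monotone on that interval. Finitely many repetitions cover $[t_0,T]$.
\end{proof}

\subsection{Necessity}

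\begin{lem}\label{lem-finite}
If Assumption \ref{assum-T} fails, there is a configuration $S=(\xi,\nabla g(\xi),\nabla^2g(\xi),\eta,\zeta)$ with $\cQ(S)=0<\cR(S)$ and the following properties.

(i) $\xi$ takes finitely many values $x_1,\dots,x_n$, the variables $\eta,\zeta$ are functions of $\xi$, and $\|\eta\|>0$.

(ii) $g$ is smooth, its derivatives of order at least two are bounded, and $\nabla^2g$ is constant near each $x_i$. If $q\ne q^{LL}$, then $D(\nabla^2g)\ge\delta I$ on $\R^d$ for some $\delta>0$.
\end{lem}
\begin{proof}
Start from an admissible configuration with $\cQ=0<\cR$. After mollification, $g$ is smooth with bounded derivatives of order at least two.

If $q\ne q^{LL}$, replace $(g,A,\zeta)$ by $(1-\e)(g,A,\zeta)+\e(\frac12x\cdot A_0x,A_0,0)$. By concavity $0\le\cQ=O(\e)$. With $(e,e')$ from \eqref{negative}, adding $\theta(e,e')$ to $(\eta,\zeta)$ restores $\cQ=0$ for some $|\theta|\le\sqrt\cQ$. For small $\e$ we still have $\cR>0$. So we may assume that $D(A)\ge2\delta I$ and $D(\nabla^2g)\ge2\delta I$.

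In either case $\cQ$ is now an indefinite form in $(\eta,\zeta)$, so it takes both signs in every neighborhood of a zero. In a ball on which $\cR>0$, choose $(\eta^\pm,\zeta^\pm)$ with $\pm\cQ>0$ and with $\eta^+,\eta^-$ linearly independent in $\Lt$. Replace $\xi,A,\eta^\pm,\zeta^\pm$ by their conditional expectations on a sufficiently fine finite partition. Then move the values of $\xi$ slightly to make them distinct, keeping $Y=\nabla g(\xi)$. The bound on $D(A)$ survives by convexity. The signs of $\cQ$, the linear independence, and the positivity of $\cR$ on the segment joining the two points survive by continuity. Some point of this segment has $\cQ=0$, and it satisfies (i).

It remains to make $\nabla^2g$ equal, near $x_i$, to the value $A_i$ of $A$ on $\{\xi=x_i\}$. Put
\[
r_i(x):=g(x_i)+\nabla g(x_i)\cdot(x-x_i)+\tfrac12(x-x_i)\cdot A_i(x-x_i)-g(x),\qquad\chi_i(x):=\chi\big(-\tfrac1k\log|x-x_i|\big),
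\]
where $\chi:\R\to[0,1]$ is smooth, equals $0$ on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For large $k$ the $\chi_i$ have disjoint supports. We have $|\nabla^jr_i|\le C|x-x_i|^{2-j}$ for $j=0,1$, and $|\nabla^j\chi_i|\le Ck^{-1}|x-x_i|^{-j}$ for $j=1,2$. Hence, on the support of $\chi_i$, the Hessian of $g+\sum_j\chi_jr_j$ equals $(1-\chi_i)\nabla^2g+\chi_iA_i+O(1/k)$. For large $k$ this function satisfies (ii), and its gradient at $x_i$ is $\nabla g(x_i)$.
\end{proof}

\begin{lem}\label{lem-extension}
Let $S$ be as in Lemma \ref{lem-finite}. There is a $q$-monotone $G\in\cG$ with $S^G(\xi,\eta)=S$ such that, for all $\xi'=\xi+\Delta$,
\begin{multline}\label{flat}
|\pa_{xx}G(\xi',\cL_{\xi'})-\pa_{xx}G(\xi,\cL_\xi)|+|\pa_{x\mu}G(\xi',\cL_{\xi'},\tilde\xi')-\pa_{x\mu}G(\xi,\cL_\xi,\tilde\xi)|\\
\le C\big(|\Delta|^4+|\tilde\Delta|^4+\E|\Delta|^4\big).
\end{multline}
\end{lem}
\begin{proof}
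We use functions $\phi,\psi\in C^\infty_c(\R^d)$ which vanish at each $x_i$ and are affine near it, with $\nabla\phi(\xi)=\zeta$. Note that a bounded function which is constant near each $x_i$ changes by $O(|\Delta|^4)$ between $\xi$ and $\xi'$.

If $q=q^{LL}$, choose $\nabla\psi(\xi)=\eta/\|\eta\|^2$ and set
\[
G(x,\mu):=g(x)+\phi(x)\int\psi\,d\mu-\psi(x)\int\phi\,d\mu .
\]
By antisymmetry, $\cQ$ vanishes on every configuration generated by $G$. Since $\E[\eta\cdot\zeta]=0$, we have $S^G(\xi,\eta)=S$. The observation above gives \eqref{flat}. From now on let $q\ne q^{LL}$.

{\it Step 1: the construction.} Recall \eqref{DKR} and choose $\nabla\psi(\xi)=2D(A)\eta+K(A)\zeta$. For symmetric $M$ with $D(M)>0$ and for $y\in\R^d$, put
\[
k(x,M,y):=\tfrac14\big|D(M)^{-1/2}\big(\nabla\psi(x)-y-K(M)\nabla\phi(x)\big)\big|^2+\nabla\phi(x)\cdot R\nabla\phi(x).
\]
Let $\varpi$ be a smooth function which equals $|x-x_i|^4$ near $x_i$, is positive away from the $x_i$, and equals $1$ outside a compact set. Put $u(x):=k(x,\nabla^2g(x),0)+\varpi(x)\ge0$. Then
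\begin{equation}\label{Z0}
Z_0:=\E[u(\xi)]=\E[\eta\cdot D(A)\eta+\zeta\cdot R\zeta]>0,\qquad\E[\nabla\psi(\xi)\cdot\eta]=Z_0+\cQ(S)=Z_0 .
\end{equation}
Near each $x_i$ the functions $u-\varpi$ and $\nabla\phi$ are constant. Therefore
\begin{equation}\label{varpi}
|\nabla u|+|\nabla^2\phi|\le C\varpi^{3/4}\qquad\text{on }\R^d .
\end{equation}
Let $\kappa(r):=r+(r-Z_0)^2$ and $\vartheta(r):=\int_0^r(1+\e^{-4}\theta^4)^{-1}d\theta$, with $\e>0$ to be chosen. Define
\[
Z(\mu):=\kappa\Big(\int u\,d\mu\Big),\qquad m(\mu):=\frac1{Z(\mu)}\int\psi\,d\mu,\qquad G(x,\mu):=g(x)+\phi(x)\,\vartheta(m(\mu)).
\]
We have $Z(\mu)\ge\int u\,d\mu$ and $\inf Z>0$. So $m$ is bounded, $G\in\cG$, and
\[
\pa_\mu m(\mu,y)=Z^{-1}\big[\nabla\psi(y)-m\kappa'\nabla u(y)\big],\qquad\kappa':=\kappa'\Big(\int u\,d\mu\Big).
\]
At $\mu=\cL_\xi$ we have $m=0$ and $Z=Z_0$. Hence \eqref{Z0} gives $S^G(\xi,\eta)=S$.

{\it Step 2: monotonicity.} Take any $\xi',\eta'\in\Lt$, and evaluate $m,Z,\kappa'$ at $\cL_{\xi'}$. Put
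\[
M:=\nabla^2g(\xi')+\vartheta(m)\nabla^2\phi(\xi'),\qquad y:=m\kappa'\nabla u(\xi'),\qquad\tau:=\frac{\vartheta'(m)}Z\,\E\big[(\nabla\psi(\xi')-y)\cdot\eta'\big].
\]
The configuration $S':=S^G(\xi',\eta')$ has matrix $M$ and last entry $\tau\nabla\phi(\xi')$. Since $|\vartheta(m)|\le\min(|m|,2\e)$, we have $D(M)\ge\frac\delta2I$ for small $\e$. We add and subtract $\tau\,\E[(\nabla\psi-y)\cdot\eta']=\tau^2Z/\vartheta'(m)$ and complete the square:
\begin{align*}
\cQ(S')&=\frac{\tau^2Z}{\vartheta'(m)}+\E\Big[\eta'\cdot D(M)\eta'-\tau\eta'\cdot\big(\nabla\psi-y-K(M)\nabla\phi\big)-\tau^2\nabla\phi\cdot R\nabla\phi\Big]\\
&\ge\tau^2\Big(Z+\e^{-4}m^4Z-\E[k(\xi',M,y)]\Big).
\end{align*}
The function $k$ is Lipschitz in $(M,y)$ on the relevant bounded set. By \eqref{varpi} and Young's inequality,
\[
k(\xi',M,y)\le k(\xi',\nabla^2g(\xi'),0)+C|m|\,\varpi(\xi')^{3/4}\le u(\xi')+Cm^4,
\]
with $C$ independent of $\xi'$ and of small $\e$. Thus $\cQ(S')\ge\tau^2m^4(\e^{-4}\inf Z-C)$, which is nonnegative for small $\e$.

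{\it Step 3: flatness.} For $\xi'=\xi+\Delta$ we have $|m|\le C\E|\Delta|$ and $|\nabla u(\tilde\xi')|\le C|\tilde\Delta|^3$. Also $|Z-Z_0|+|\vartheta'(m)-1|\le C\E|\Delta|^4$. The functions $\nabla^2g$, $\nabla^2\phi$, $\nabla\phi$, $\nabla\psi$ are bounded and constant near each $x_i$. Since $\pa_{x\mu}G=\vartheta'(m)\nabla\phi\,(\pa_\mu m)^\top$, this proves \eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}: necessity]
Suppose Assumption \ref{assum-T} fails. Take $S$ and $G$ from the two lemmas, let $V$ be the local solution, and write $F:=F(S)$. Define a bounded linear map on $L^2(\mathcal F_T;\R^d)$ by
\[
\Lambda\eta':=\big(\eta',\ A\eta',\ \tilde\E[\pa_{x\mu}G(\xi,\cL_\xi,\tilde\xi)\tilde\eta']\big).
\]
Start \eqref{flow} from $(\xi,\eta)$ at time $t=T-h$. As $\xi,\eta$ are bounded, $\eta_s$ is uniformly bounded and $\E|X_T-\xi|^8=O(h^4)$. By continuity, $\sup_s\|F(S_s)-F\|\to0$ as $h\to0$. In particular $\eta_T=\eta+hF^1+o(h)$ in $L^2$. Applying \eqref{flat} conditionally on $B^0$, we get $\|\Theta_T-\Lambda\eta_T\|=O(h^2)$. Hence, by \eqref{dTheta},
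\[
\Theta_t=\E_t\Big[\Theta_T-\int_t^TF(S_s)ds\Big]=\Lambda(\eta+hF^1)-hF+o(h)\qquad\text{in }L^2 .
\]
The quadratic form $\eta'\mapsto\E[q(\Lambda\eta')]$ is nonnegative on $\Lt$ and vanishes at $\eta$. So its value at $\eta+hF^1$ is $O(h^2)$. Since $\Lambda\eta=\Theta$, we conclude that
\[
\cQ\big(S^{V(T-h)}(\xi,\eta)\big)=\E[q(\Theta_t)]=-h\,\cR(S)+o(h).
\]
This is negative for all small $h>0$.
\end{proof}

\subsection{From propagation to global wellposedness}

A monotonicity condition need not control $\pa_{xx}V$. For instance, $\wH=-\frac12|p|^2$ and $G=-\frac12|x|^2$ lead to blow-up without any interaction. When such control is missing we use the following condition. Its first alternative contains the one used in \cite{LLMS,JM}.

\begin{assum}\label{assum-growth}
$\sigma>0$, and for some constant $C$ one of the following holds everywhere:

(a) $|\pa_xG|\le C$ and $|\pa_x\wH(x,p,\rho)|\le C\big(1+|p|+\int|p'|\rho(dx',dp')\big)$;

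(b) $|\pa_xG(x,\mu)-\pa_xG(x',\mu)|\le C$ and $|\pa_x\wH(x,p,\rho)-\pa_x\wH(x',p,\rho)|\le C$.
\end{assum}

\begin{thm}\label{thm-global}
Let Assumptions \ref{assum-H}, \ref{assum-q}, \ref{assum-T} and \ref{assum-growth} hold, and let $G\in\cG$ be strictly $q$-monotone. Then \eqref{master} has a unique solution on $[0,T]$.
\end{thm}

Example \ref{eg-blowup} shows that the strictness cannot be dropped in general. The proof uses two lemmas.

\begin{lem}\label{lem-Vxx}
Under Assumption \ref{assum-growth}, $\pa_{xx}V$ is bounded on the whole interval of the maximal solution.
\end{lem}
\begin{proof}
Along \eqref{flow}, It\^o's formula and \eqref{vector} below give $dY_s=-\pa_x\wH\,ds+\sigma A_sdB_s+Z_sdB^0_s$ for a bounded process $Z$. Put $\bar Y:=Y$ in case (a) and $\bar Y:=Y-\E^0[Y]$ in case (b). In both cases
\[
d\bar Y_s=\bar f_sds+\sigma A_sdB_s+\bar Z_sdB_s^0,\qquad|\bar Y_T|\le C,\qquad|\bar f_s|\le C\big(1+|\bar Y_s|+\E^0|\bar Y_s|\big).
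\]
Let $k(s)=C+C\int_s^T(1+2k(r))dr$. Then $y(s):=\E[(|\bar Y_s|-k(s))^+]$ satisfies $y(s)\le2C\int_s^Ty(r)dr$, so $y=0$. Thus $\bar Y$ and $\bar f$ are bounded independently of $t$ and $\xi$. Applying It\^o's formula to $|\bar Y|^2$ gives $\sigma^2\,\E_t\int_t^T|A_s|^2ds\le C$. Then \eqref{dA} yields $|A_t|\le C$ a.s., and $\xi$ is arbitrary.
\end{proof}

\begin{lem}\label{lem-energy}
Let the maximal solution $V$ be $q$-monotone at all its times. Suppose there is a constant $C$ such that all configurations generated by the $V(t)$ satisfy
\begin{equation}\label{Qbound}
\cQ\le C\|\eta\|(\|\eta\|+\|\pi\|),
\end{equation}
and that one of the following holds:

(a) $G$ is strictly $q$-monotone, and they all satisfy $\cR\le C\cQ$;

(b) they all satisfy $\cR+C^{-1}\|F^1\|^2\le C(\cQ+\|\eta\|^2)$.

\noindent Then $V$ is global.
\end{lem}
\begin{proof}
In case (a), \eqref{dI} gives $\|\eta_T\|^2\le CI(T)\le CI(t)$. In case (b), we have $\frac d{ds}\|\eta_s\|^2\le C^{-1}\|F^1(S_s)\|^2+C\|\eta_s\|^2$, so Gronwall's inequality applies to $I(s)+\|\eta_s\|^2$. Since $I(T)\ge0$, in both cases $\|\eta_T\|^2\le C(I(t)+\|\eta\|^2)$. By Lemma \ref{lem-flow} and \eqref{Qbound}, $\|\pi_t\|^2\le C\|\eta\|(\|\eta\|+\|\pi_t\|)$. Hence Proposition \ref{prop-continue} applies.
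\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
The maximal solution is $q$-monotone by Theorem \ref{thm-main}, and $\pa_{xx}V$ is bounded by Lemma \ref{lem-Vxx}. Then \eqref{Qbound} follows from \eqref{DKR} and $R\ge0$. Lemma \ref{lem-Finsler}(i) gives condition (a) of Lemma \ref{lem-energy}.
\end{proof}

\section{The Lasry-Lions monotonicity}\label{sect-LL}

\begin{thm}\label{thm-LL}
Under Assumption \ref{assum-H}, the following are equivalent.

(i) $\wH$ propagates the Lasry-Lions monotonicity.

(ii) The expression \eqref{RLL} is nonpositive for all $\xi,Y,\eta,\pi,\zeta\in\Lt$.

(iii) It is nonpositive whenever $Y$ is a Lipschitz function of $\xi$. (This is \cite[Assumption 4.1]{MZ}.)

\noindent If they hold, then \eqref{master} has a unique solution on $[0,T]$ for every Lasry-Lions monotone $G\in\cG$ for which Assumption \ref{assum-growth} is satisfied.
\end{thm}
\begin{proof}
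By Theorem \ref{thm-main}, (i) is equivalent to Assumption \ref{assum-T}, which implies (ii) by Lemma \ref{lem-LL}. Clearly (ii) implies (iii), and (iii) implies Assumption \ref{assum-T}.

For the last claim we show that (ii) improves itself. Let $L>0$ bound the operator norm of $\wH_{pp}$. Keep $(\xi,Y,\eta,\pi)$ fixed, so that $N^x,N^p$ are fixed, and replace $\zeta$ by $\zeta+v/L$ in \eqref{RLL}. By (ii),
\[
0\ge\cR+2L^{-1}\|v\|^2+L^{-2}\E[v\cdot\wH_{pp}v]\ge\cR+L^{-1}\|v\|^2 .
\]
By Lemma \ref{lem-Vxx}, $\pa_{xx}V$ is bounded. So the configurations generated by $V$ satisfy \eqref{Qbound} and $\|F^1\|\le C\|\eta\|+\|v\|$. Now Lemma \ref{lem-energy}(b) applies.
\end{proof}

\begin{cor}\label{cor-LL}
(i) Let $\wH(x,p,\rho)=H(x,p,\mu)$, where $\mu$ is the first marginal of $\rho$. Then $\wH$ propagates the Lasry-Lions monotonicity if and only if $H=H_0(x,p)+F(x,\mu)$, with $H_0$ concave in $p$ and $F$ Lasry-Lions monotone.

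(ii) Let $\wH$ come from a game with $b=a$, where $\pa_xf,\pa_af$ have bounded continuous first derivatives and $\pa_{aa}f\ge cI$ for some $c>0$. Then $\wH$ propagates the Lasry-Lions monotonicity if and only if $f$ is Lasry-Lions monotone as a function on $\R^{2d}\times\cP_2(\R^{2d})$.
\end{cor}
\begin{proof}
(i) Here $N^x,N^p$ do not depend on $\pi$, so \eqref{RLL} is affine in $\pi$. If it is always nonpositive, then $N^p=0$ for all $\xi,Y,\eta$. Taking $Y$ constant and $\cL_\xi$ of full support, and using continuity, we get $\pa_{p\mu}H\equiv0$. So $H=H_0+F$ with $F(x,\mu):=H(x,0,\mu)$. For such $H$, \eqref{RLL} equals $\E[\zeta\cdot\pa_{pp}H_0\,\zeta]-\E\tilde\E[\eta\cdot\pa_{x\mu}F\,\tilde\eta]$, and $\zeta,\eta$ can be chosen separately.

(ii) With $a=\pa_p\wH(x,p,\rho)$ and $\nu=\Phi(\rho)$, optimality gives
\begin{equation}\label{opt}
p=-\pa_af(x,a,\nu),\qquad\pa_x\wH(x,p,\rho)=\pa_xf(x,a,\nu).
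\end{equation}
In particular $\wH_{pp}=-f_{aa}^{-1}$. Maximizing \eqref{RLL} over $\zeta$, we see that propagation is equivalent to
\begin{equation}\label{reduced}
\E\big[\eta\cdot N^x+\pi\cdot N^p+N^p\cdot\wH_{pp}^{-1}N^p\big]\ge0\qquad\text{for all }\xi,Y,\eta,\pi\in\Lt .
\end{equation}
Let $\alpha:=\pa_p\wH(\xi,Y,\cL_{(\xi,Y)})$, so that $\nu=\cL_{(\xi,\alpha)}$. By the uniqueness of the fixed point, $(\xi,Y)\mapsto(\xi,\alpha)$ is a bijection of $\Lt\times\Lt$, with inverse $Y=-\pa_af(\xi,\alpha,\cL_{(\xi,\alpha)})$. Both maps are Lipschitz and G\^ateaux differentiable, so the differential $(\eta,\pi)\mapsto(\eta,\alpha')$ is bijective as well. Put $(k^x,k^a):=\tilde\E[\pa_\nu\pa_{(x,a)}f\,(\tilde\eta,\tilde\alpha')]$. Differentiating \eqref{opt}, we find
\[
k^a=-f_{aa}N^p,\qquad N^x=f_{xa}N^p+k^x,\qquad\pi=-f_{ax}\eta-f_{aa}\alpha'-k^a .
\]
So the left side of \eqref{reduced} equals $\E[\eta\cdot k^x+\alpha'\cdot k^a]$. This is the Lasry-Lions form of $f$ at $(\xi,\alpha)$ in the direction $(\eta,\alpha')$.
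\end{proof}

\begin{rem}
(i) The sufficiency in Corollary \ref{cor-LL} is known, see \cite[Remark 4.4]{MZ}. That remark also calls condition (iii) of Theorem \ref{thm-LL} essentially sharp, on the ground that \eqref{dI} is an equality for $q^{LL}$. This concerns the sign of $I'$, whereas propagation concerns only the sign of $I$. Example \ref{eg-multiplier} shows that the two differ for $q^{disp}$.

(ii) The integral condition \cite[Assumption 3.1]{LLMS}, stated in terms of test fields $\varphi(x,\mu)$, follows from (iii) and is introduced there as a weaker assumption. Its second order expansion along $\cL_{\xi+\e\eta}$ says that \eqref{RLL} is nonpositive for $Y=\varphi$, $\zeta=\tilde\E[\pa_\mu\varphi\,\tilde\eta]$ and $\pi=\pa_x\varphi\,\eta+\zeta$. Fields $\varphi_0(x)+\varphi_1(x)\int\psi\,d\mu$ produce all the finite data in the proof of Lemma \ref{lem-LL}, and these are dense. So under Assumption \ref{assum-H} the integral condition implies (ii).
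\end{rem}

In the examples we write $\bar p:=\int p'\rho(dx',dp')$ and $\bar\alpha:=\int a'\nu(dx',da')$.

\begin{eg}
Let $b=-a+\theta\bar\alpha$ and $f=\frac12|a|^2+f_1(x,\mu)$, with $f_1\in\cG$. Then $\Phi$ is the identity and $\wH=-\frac12|p|^2+\theta p\cdot\bar p+f_1$. Propagation is again equivalent to \eqref{reduced}, which now reads
\[
\E\tilde\E[\eta\cdot\pa_{x\mu}f_1\,\tilde\eta]+\theta(1-\theta)|\E\pi|^2\ge0 .
\]
So it holds exactly when $f_1$ is Lasry-Lions monotone and $0\le\theta\le1$. Theorem \ref{thm-LL} includes the endpoint $\theta=1$, where \eqref{small} fails. There the equilibrium drift has mean zero for every $\rho$, so the game cannot be put in the form of Corollary \ref{cor-LL}(ii).
\end{eg}

\section{The displacement $\la$-monotonicity}\label{sect-disp}

For $q=q^{disp}$ we have $D(A)=A+\la I$, and $(A,\zeta)$ enters only through $\pi$:
\[
\cQ=\E[\eta\cdot(\pi+\la\eta)],\quad\cR=\E\Big[(\pi+2\la\eta)\cdot\big(\wH_{px}\eta+\wH_{pp}\pi+N^p\big)-\eta\cdot\big(\wH_{xx}\eta+\wH_{xp}\pi+N^x\big)\Big].
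\]
The condition \cite[Assumption 5.1]{MZ} is that $\cR\le0$ whenever $Y$ is a Lipschitz function of $\xi$.\footnote{The term $\wH_{\rho_2x}$ is printed there with the opposite sign. Adding (4.5), (5.3) and $\la$ times (5.4) of \cite{MZ} gives the sign used here.} Given $(\xi,Y)$, define an operator on $\Lt$ by $\mathbb H\pi:=\wH_{pp}\pi+\tilde\E[\wH_{p\rho_2}\tilde\pi]$.

\begin{thm}\label{thm-disp}
Let Assumption \ref{assum-H} hold and $\sigma,\beta\ge0$.

(i) $\wH$ propagates the displacement $\la$-monotonicity if and only if the following holds. For each $\xi\in\Lt$ and each $g\in C^2(\R^d)$ with bounded Hessian $\nabla^2g\ge-\la I$, there is $c\in\R$ such that, with $Y=\nabla g(\xi)$,
\begin{equation}\label{multiplier}
\cR\le c\,\cQ\qquad\text{for all }\eta,\pi\in\Lt .
\end{equation}

(ii) Suppose this holds, and let $G\in\cG$ be displacement $\la$-monotone. Then \eqref{master} has a unique solution on $[0,T]$ if $G$ is strictly $q^{disp}$-monotone, or if for some constant $C$
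\begin{equation}\label{skew}
\|\mathbb H\pi\|\le C\|(\mathbb H+\mathbb H^*)\pi\|\qquad\text{for all }\xi,Y,\pi\in\Lt .
\end{equation}
\end{thm}

Condition \eqref{skew} follows from \eqref{small}. It also holds whenever $\mathbb H$ is symmetric, and hence for every standard MFG. So the uniform concavity in \cite[Theorem 5.6]{MZ} is not needed.

\begin{proof}
Part (i) follows from Theorem \ref{thm-main} and Lemma \ref{lem-Finsler}(ii), applied with $A=0$.

For (ii), test \eqref{multiplier} with $\|\eta\|=1$ and $\pi=(\pm1-\la)\eta$. This gives $|c|\le C$, with $C$ depending only on $\wH$ and $\la$. The bound \eqref{Qbound} is obvious. So Lemma \ref{lem-energy}(a) settles the strictly monotone case.

Now assume \eqref{skew}. The form $c\cQ-\cR$ is nonnegative and uniformly bounded on $\Lt\times\Lt$. Hence the squared norm of its gradient is at most $C(c\cQ-\cR)$. Its gradient in $\pi$ is $-(\mathbb H+\mathbb H^*)\pi+O(\|\eta\|)$, while $F^1=\mathbb H\pi+O(\|\eta\|)$. Therefore $\|F^1\|^2\le C(c\cQ-\cR+\|\eta\|^2)$, and Lemma \ref{lem-energy}(b) applies.
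\end{proof}

\begin{eg}\label{eg-multiplier}
Let $\la=0$, $b=-a$ and $f=\frac12|a|^2+\frac12|x|^2+kx\cdot\bar\alpha$. Then $\wH=-\frac12|p|^2+\frac12|x|^2+kx\cdot\bar p$, and
\[
c\cQ-\cR=\|\eta\|^2+\|\pi\|^2+c\,\E[\eta\cdot\pi]+k\,\E\eta\cdot\E\pi .
\]
Separating the means from the centered parts, we see that this form is nonnegative exactly when $|c|\le2$ and $|c+k|\le2$. So propagation holds if and only if $|k|\le4$. The condition of \cite{MZ} requires $|k|\le2$.
\end{eg}

\begin{eg}\label{eg-blowup}
Let $d=2$, $\la=0$, and let $J$ be the rotation by a right angle. With $\bar\mu:=\int y\,\mu(dy)$, take
\[
b=-a+(I+J)\bar\alpha,\qquad f=\tfrac12|a|^2,\qquad G(x,\mu)=-x\cdot J\bar\mu .
\]
Then $\wH=-\frac12|p|^2+p\cdot(I+J)\bar p$, and $\cR=|\E\pi|^2-\|\pi\|^2\le0$. So the condition of \cite{MZ} holds. The function $G$ is displacement monotone because $J$ is antisymmetric, and Assumption \ref{assum-growth}(b) holds if $\sigma>0$. Nevertheless there is no solution on $[0,T]$ when $T\ge1$.

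Indeed, for $U=c(t)J\bar\mu$ the drift is $JU=-c\bar\mu$, and the equation \eqref{vector} for $\pa_xV$ reduces to $c'=c^2$, $c(T)=-1$. By the uniqueness for \eqref{vector} proved in the Appendix, $\pa_xV=-(1-T+t)^{-1}J\bar\mu$ for $t>T-1$. This blows up as $t\downarrow T-1$.
\end{eg}

\section{The anti-monotonicity}\label{sect-anti}

For $q=q^{anti}$ we have $D(A)=\la_3I-\la_0A-A^2$. So $D(A)\ge0$ means
\[
a_-I\le A\le a_+I,\qquad a_\pm:=-\tfrac{\la_0}2\pm\sqrt{\la_3+\tfrac{\la_0^2}4}.
\]

\begin{thm}\label{thm-anti}
Let Assumption \ref{assum-H} hold and $\sigma,\beta\ge0$. The following are equivalent.

(i) $\wH$ propagates the anti-monotonicity.

(ii) Every admissible configuration with $\E[q^{anti}(\eta,\gamma,\zeta)]=0$ satisfies
\[
\E\big[(2\la_3\eta-\la_0\gamma-\la_1\zeta)\cdot F^1-(\la_0\eta+2\gamma)\cdot F^2-(\la_1\eta+2\la_2\zeta)\cdot F^3\big]\le0 .
\]

(iii) For every $T>0$ and every anti-monotone $G\in\cG$, equation \eqref{master} has a unique solution on $[0,T]$. This solution is anti-monotone at all times, and $a_-I\le\pa_{xx}V\le a_+I$.
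\end{thm}
\begin{proof}
Theorem \ref{thm-main} gives the equivalence of (i) and (ii), for any $T$. Clearly (iii) implies (i). Assume (i). Since $\la_2>0$, we have $q^{anti}\le C|\eta|^2-C^{-1}(|\gamma|^2+|\zeta|^2)$. So all configurations generated by the maximal solution satisfy $\|\pi\|\le L\|\eta\|$, where $L$ depends only on $\la_0,\dots,\la_3$. Proposition \ref{prop-continue} and Lemma \ref{lem-point} give (iii).
\end{proof}

The same proof works for any $q$ in Assumption \ref{assum-q} which is strictly concave in $(\gamma,\zeta)$.

\begin{eg}\label{eg-anti}
Let $\wH_0$ be any function satisfying Assumption \ref{assum-H}, let $a_*\in\R$, and put
\[
\wH:=\wH_0-L\,\big(x\cdot p-a_*|x|^2\big).
\]
If $a_-<a_*<a_+$, then the statements of Theorem \ref{thm-anti} hold for all large $L$. If $a_*\notin[a_-,a_+]$, they fail for all large $L$.
\end{eg}
\begin{proof}
The field $F$ is linear in $\wH$. The added term contributes $L(\Theta-2\Theta_*)$, where $\Theta_*:=(\eta,a_*\eta,0)$. For any quadratic form, $\nabla q(\Theta)\cdot(\Theta-2\Theta_*)=2q(\Theta-\Theta_*)-2q(\Theta_*)$. Hence, on admissible configurations,
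\[
\cR=-2L\Big[\|\gamma-a_*\eta\|^2+\la_2\|\zeta\|^2+(a_+-a_*)(a_*-a_-)\|\eta\|^2\Big]+O\big(\|\eta\|^2+\|\zeta\|^2\big),
\]
where the last term does not depend on $L$. If $a_-<a_*<a_+$, this is nonpositive for large $L$. If $a_*\notin[a_-,a_+]$, let $a$ be the endpoint nearest to $a_*$. Take $g=\frac a2|x|^2$, $A=aI$, $\zeta=0$ and $\|\eta\|=1$. Then $\cQ=0$ and the bracket is negative.
\end{proof}

\begin{rem}
The Hamiltonian of \cite[Example 6.3]{MZ} has this form. It was left open there whether the hypotheses are compatible, since the assumed bound on $\pa_{xx}V$ may depend on $L$. That difficulty does not arise here.

Moreover, take $\wH_0=-\frac12|p|^2+2p\cdot\bar p$, which corresponds to the drift $b=-a+2\bar\alpha-Lx$. A configuration with $\eta=0$ and $\zeta$ a constant unit vector has $\cQ=0$ and $\cR=1$, both for $q^{LL}$ and for $q^{disp}$ with any $\la$. So this game propagates neither of those monotonicities. The same is true after the substitutions $p\mapsto p-cx$ of \cite{BM}, which leave $\mathbb H$ unchanged.
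\end{rem}

\section{Appendix}

For $\Psi:\R^d\times\cP_2(\R^d)\to\R^k$, put $(F\diamond\Psi)(x,\mu):=F(\Psi(x,\mu),\Psi(\cdot,\mu)_\#\mu)$. If $F$ has several variables in $\R^k$, then $\Psi(\cdot,\mu)$ is substituted in each of them. For an $\R^d$-valued $U$, define
\begin{gather*}
b^U:=\pa_p\wH\diamond(x,U),\qquad f^U:=\pa_x\wH\diamond(x,U),\qquad l^U:=(\wH-p\cdot\pa_p\wH)\diamond(x,U),\\
\sB^UF:=\pa_xF\,b^U+\int\pa_\mu F(x,\mu,y)\,b^U(y,\mu)\mu(dy),\qquad\sL^U:=\pa_t+\sA+\sB^U .
\end{gather*}
With $U=\pa_xV$, equation \eqref{master} reads $\sL^UV+l^U=0$. Differentiating its time integral in $x$ gives
\begin{equation}\label{vector}
\sL^UU+f^U=0,\qquad U(T)=\pa_xG .
\end{equation}
Let $X$ and $X^x$ solve $dX_s=b^U(s,X_s,\mu_s)ds+dW_s$, started at time $t$ from $\xi$ and from $x$. In both equations $\mu_s:=\cL_{X_s|B^0}$ is the conditional law of the first process. By the It\^o formula for conditional laws \cite[Vol.~II, Theorem 4.17]{CD}, the process $F(s,X^x_s,\mu_s)$ has drift $\sL^UF$, and its integrands against $dB$ and $dB^0$ are $\sigma\pa_xF$ and $\beta(\pa_xF+\int\pa_\mu Fd\mu_s)$. The same holds with $X$ in place of $X^x$.

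\begin{proof}[Proof of Proposition \ref{prop-local}]
We use a splitting scheme, in the spirit of \cite{CCP}. We shall need the following compactness fact. If $F_n$ is bounded at one point and the $[F_n]^*_j$ are bounded, then a subsequence converges pointwise, together with its first and second derivatives, and the limit obeys the same bounds. Indeed, all these functions are equi-Lipschitz on bounded sets of a separable space, and the identity
\[
F(\cL_{\xi+\eta})-F(\cL_\xi)=\int_0^1\E\big[\pa_\mu F(\cL_{\xi+\theta\eta},\xi+\theta\eta)\cdot\eta\big]d\theta
\]
passes to the limit. In particular, under such bounds pointwise convergence implies convergence of the derivatives. Likewise, continuity in $t$ passes to the derivatives.

{\it Step 1: one step estimates.} By the chain rule, a first derivative of $F\diamond\Psi$ is a finite sum of terms $(\pa F\diamond\Psi)\,\pa\Psi$. A second derivative is a finite sum of terms $(\pa^2F\diamond\Psi)\,\pa\Psi\,\pa\Psi$ and $(\pa F\diamond\Psi)\,\pa^2\Psi$. In these terms some variables may be integrated against $\mu$. Hence
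\[
[b^U]_j+[f^U]_j\le C_j(1+[U]_j),\qquad j=1,2,3,
\]
where $C_j$ denotes a constant depending only on $\wH$ and on bounds for $[U]_i$, $1\le i<j$.

Let $\Psi=x+hb^U$ with $h\le1$. The terms without a factor $h$ add up to the corresponding derivative of $F$, composed with $\Psi$. So if $[F]_j\le[U]_j$ for all $j$, then
\begin{equation}\label{step}
[F\diamond\Psi]_1\le[U]_1+C_1h(1+[U]_1)^2,\qquad[F\diamond\Psi]_j\le[U]_j+C_jh(1+[U]_j),\quad j=2,3 .
\end{equation}
Put $[U]^*_0:=\sup|U|/w$. With $C$ depending on $[U]_0^*$ and on all the $[U]_j$, we have $w\diamond\Psi\le(1+Ch)w$. The same expansions then give
\begin{equation}\label{stepw}
[F\diamond\Psi]_j^*\le[F]_j^*+Ch\sum_{1\le i\le j}[F]_i^*,\qquad[l^U]_j^*\le C,\qquad j=1,2,3 .
\end{equation}

Next let $\Pi_hF(x,\cL_\xi):=\E[F(x+W_h,\cL_{\xi+W_h|B^0})]$. A derivative of $\Pi_hF$ is the same average of the corresponding derivative of $F$, where each additional variable is shifted by its own conditionally independent copy of $W_h$. The average of $w^2$ is at most $w^2+Ch$. Thus $[\Pi_hF]_j\le[F]_j$ and $[\Pi_hF]_j^*\le(1+Ch)[F]^*_j$.

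{\it Step 2: the scheme.} Let $U_0:=\pa_xG$, $V_0:=G$, $\Psi_n:=x+hb^{U_n}$, and
\[
U_{n+1}:=(\Pi_hU_n)\diamond\Psi_n+hf^{U_n},\qquad V_{n+1}:=(\Pi_hV_n)\diamond\Psi_n+hl^{U_n}.
\]
By \eqref{step}, $[U_n]_1$ is bounded for $nh\le\delta$, with $\delta$ as in the statement. Then $[U_{n+1}]_0^*\le[U_n]_0^*+Ch(1+[U_n]_0^*)$. The remaining recursions in \eqref{step} and \eqref{stepw} are linear in their top seminorm. So Gronwall's inequality bounds, in turn, $[U_n]_0^*$, $[U_n]_2$, $[U_n]_3$ and the $[V_n]^*_j$, uniformly for $nh\le\delta$.

By It\^o's formula, $\Pi_hF-F=\int_0^h\Pi_s\sA F\,ds$. Hence $|U_{n+1}-U_n|+|V_{n+1}-V_n|\le Chw^2$. For fixed $x$ and compactly supported $\mu$, Taylor's formula gives, uniformly in $n$,
\begin{align*}
U_{n+1}-U_n&=h\big[(\sA+\sB^{U_n})U_n+f^{U_n}\big]+O(h^{3/2}),\\
V_{n+1}-V_n&=h\big[(\sA+\sB^{U_n})V_n+l^{U_n}\big]+O(h^{3/2}).
\end{align*}
Place $(U_n,V_n)$ at time $T-nh$ and interpolate linearly. Along a sequence $h\to0$, these functions converge at every time, with their derivatives, to a pair $(U,V)$ obeying the same bounds. The time integrals of \eqref{vector} and of $\sL^UV+l^U=0$ hold for compactly supported $\mu$, and by continuity for all $\mu$. The integrands are continuous, so both equations hold classically.

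{\it Step 3: $U=\pa_xV$.} By It\^o's formula,
\begin{equation}\label{FK}
V(t,x,\cL_\xi)=\E\Big[G(X^x_T,\mu_T)+\int_t^Tl^U(s,X_s^x,\mu_s)ds\Big].
\end{equation}
The Jacobian $J_s:=\pa_xX^x_s$ solves $J'=\pa_xb^UJ$, and $\pa_xl^U=f^U-(\pa_xb^U)^\top U$. By \eqref{vector}, the process $J_s^\top U(s,X_s^x,\mu_s)$ therefore has drift $-J_s^\top\pa_xl^U$. Differentiating \eqref{FK} in $x$ gives $\pa_xV=U$. So $V$ is a solution.

{\it Step 4: uniqueness and stability.} Let $U,U'$ be classical solutions of \eqref{vector} with bounded seminorms. Then
\[
|\sL^U(U-U')|=|f^{U'}-f^U+(\sB^{U'}-\sB^U)U'|\le C[U-U']_0^*\,w .
\]
Since $\E[w(X_s^x,\mu_s)]\le Cw(x,\cL_\xi)$, It\^o's formula gives $[(U-U')(t)]_0^*\le C\int_t^T[(U-U')(s)]_0^*ds$. So $U=U'$, and $V$ is then determined by \eqref{FK}. Finally, the bounds of Step 2 are uniform along the sequence $G_n$. By compactness, every subsequence of the solutions has a further subsequence converging to a solution with terminal value $G$, and that solution is unique.
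\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-flow}]
Let $U=\pa_xV$. Note that $\pa_xb^U=\wH_{px}+\wH_{pp}A$ and $\pa_xf^U=\wH_{xx}+\wH_{xp}A$. By \eqref{vector}, $U(s,X_s^x,\mu_s)+\int_t^sf^Udr$ is a martingale. Differentiating in $x$ and substituting $x=\xi$, we see that $A_sJ_s+\int_t^s\pa_xf^UJ_rdr$ is a bounded martingale. Since $J$ and $J^{-1}$ are bounded and $J'=\pa_xb^UJ$, this gives \eqref{dA}.

Next, $F^1=\pa_xb^U\eta+v$ and $v=\tilde\E[\pa_\mu b^U\tilde\eta]$. As $b^U$ has bounded continuous derivatives, $\eta_s$ is the derivative in $L^2$ of $X_s$ when $\xi$ moves in the direction $\eta$, and $\pi_s$ is that of $Y_s$. Differentiating the martingale $Y_s+\int_t^sf^Udr$ in this direction shows that $\pi$ has drift
\[
-\wH_{xx}\eta-\wH_{xp}\pi-N^x=F^2+F^3 .
\]
By \eqref{dA} and the product rule, $\gamma=A\eta$ has drift $-\pa_xf^U\eta+Av=F^2$. This proves \eqref{dTheta}. It\^o's formula gives \eqref{dI}, because the quadratic variation term is nonpositive by concavity.

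Finally, $\|F^1\|+\|F^2+F^3\|\le C(\|\eta\|+\|\pi\|)$, with $C$ depending only on $\wH$. We have $(\eta_s,\pi_s)=\E_s[(\eta_T,\pi_T)-\int_s^T(F^1,F^2+F^3)dr]$. Gronwall's inequality gives $\|\pi_t\|\le C(\|\eta_T\|+\|\pi_T\|)$, and $\|\pi_T\|\le C[\pa_xG]_1\|\eta_T\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-continue}]
Apply Lemma \ref{lem-point} to $q=L^2|\eta|^2-|\gamma+\zeta|^2$. It shows that $\pa_{xx}V$ has operator norm at most $L$, and so $\|\zeta\|\le2L\|\eta\|$. It remains to bound $\ell(t):=\sup|\pa_{x\mu}V(t)|$, which is locally bounded on the maximal interval. The constants below do not depend on $t,\xi,\eta$.

Along \eqref{flow}, write $\eta_s=J_s\eta+\hat\eta_s$. Then $|J_s|\le C$, $\hat\eta_t=0$ and $\hat\eta'=\pa_xb^U\hat\eta+v$. Let $\|\cdot\|_0:=(\E^0|\cdot|^2)^{1/2}$. In $\zeta_s$ we estimate the contribution of $J_s\eta$ by means of $\ell(s)$, and that of $\hat\eta_s$ by the $L^2$ bound above. This gives
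\[
\|v_s\|_0\le C(1+\ell(s))\E|\eta|+C\|\hat\eta_s\|_0 .
\]
By Gronwall's inequality, applied for each path of $B^0$,
\[
\E^0|\eta_s|\le C\Xi,\qquad\Xi:=\Big(1+\int_t^T\ell(r)dr\Big)\E|\eta| .
\]
Consequently $|\zeta_T|\le C\Xi$ and $|F^3(S_s)|\le C(|\zeta_s|+\E^0|\zeta_s|+\Xi)$. By \eqref{dTheta} and Gronwall's inequality in $L^\infty$, we get $|\zeta_t|\le C\Xi$ a.s. Now take $\cL_\xi$ of full support and $\eta=e\,{\bf 1}_O(\xi)$, with $O$ a shrinking ball. By continuity, $\ell(t)\le C+C\int_t^T\ell(r)dr$. So $\ell$ is bounded, hence so is $[\pa_xV(t)]_1$, and $V$ is global.
\end{proof}

\end{document}
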